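# The Einstein limit of f(R) gravity for large, unprepared data: general relativity, dust, and collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singular limit $\kappa\to0$ of the theory $f(R)=R+\frac\kappa2R^2+\cdots$ without smallness, symmetry or preparation assumptions. If the initial data converge and their curvature data stay bounded, the solutions converge to the Einstein solution on every compact subset of its maximal future development. If only the energy density of the extra scalar mode and its derivatives stay bounded, the limit is in general not the expected Einstein solution. It contains an additional pressureless dust, whose density we compute. As a consequence, arbitrarily small vacuum data form trapped surfaces when $\kappa$ is small enough.

## 1. Introduction

### 1.1 Setting

Fix a smooth function $f_1$ with $f_1(0)=0$ and $f_1'(0)=f_1''(0)=1$, restricted to the interval around $0$ where $f_1',f_1''>0$. Put $f_\kappa(R)=\kappa^{-1}f_1(\kappa R)$. The main example is $R+\frac\kappa2R^2$. The physical metric $\tilde g$, with scalar curvature $R$, and a massless scalar field $\psi$ satisfy
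$$
f_\kappa'(R)\operatorname{Ric}(\tilde g)-\tfrac12f_\kappa(R)\tilde g+(\tilde g\,\Box_{\tilde g}-\tilde\nabla d)f_\kappa'(R)=d\psi\otimes d\psi-\tfrac12|d\psi|_{\tilde g}^2\,\tilde g,\qquad \Box_{\tilde g}\psi=0. \tag{1}
$$
Define the *scalaron* $\sigma$ and the *Einstein metric* $g$ by
$$
\varepsilon=\sqrt{3\kappa},\qquad \beta=\sqrt{2/3},\qquad e^{\beta\sigma}=f_\kappa'(R),\qquad g=e^{\beta\sigma}\tilde g .
$$
It is classical (see [1], and [2, §2]) that (1) is equivalent to
$$
\begin{aligned}
\operatorname{Ric}(g)&=d\sigma\otimes d\sigma+\varepsilon^{-2}V(\sigma)g+e^{-\beta\sigma}d\psi\otimes d\psi,\\
\Box_g\sigma&=\varepsilon^{-2}V'(\sigma)-\tfrac\beta2e^{-\beta\sigma}|d\psi|_g^2,\qquad
\Box_g\psi=\beta\langle d\sigma,d\psi\rangle_g .
\end{aligned}\tag{2}
$$
Here $V(\sigma)=\frac32(yf_1'(y)-f_1(y))/f_1'(y)^2$, where $f_1'(y)=e^{\beta\sigma}$. We only use that
$$V=\sigma^2V_0(\sigma),\qquad V'=\sigma+\sigma^2V_1(\sigma),\qquad V_0(0)=\tfrac12,$$
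with $V_0,V_1$ smooth and independent of $\kappa$.

Physical Cauchy data on a 3-manifold $\Sigma$ are $(\tilde h,\tilde k,R_0,R_1,\psi_0,\tilde\psi_1)$. They consist of the metric, the second fundamental form $\frac12\mathcal L_{\tilde n}\tilde h$, and the values and normal derivatives of $R$ and $\psi$. The corresponding data for (2) are
$$
\begin{gathered}
e^{\beta\sigma_0}=f_1'(\kappa R_0),\qquad \sigma_1=\beta^{-1}e^{-3\beta\sigma_0/2}f_1''(\kappa R_0)\,\kappa R_1,\\
h=e^{\beta\sigma_0}\tilde h,\qquad k=e^{\beta\sigma_0/2}\tilde k+\tfrac\beta2\sigma_1h,\qquad \psi_1=e^{-\beta\sigma_0/2}\tilde\psi_1 .
\end{gathered}\tag{3}
$$
We call them *$f_\kappa$-data* if they are smooth and satisfy the constraints
$$
\begin{aligned}
\operatorname{Scal}(h)+(\operatorname{tr}k)^2-|k|^2&=\sigma_1^2+|d\sigma_0|^2+2\varepsilon^{-2}V(\sigma_0)+e^{-\beta\sigma_0}(\psi_1^2+|d\psi_0|^2),\\
\operatorname{div}k-d\operatorname{tr}k&=\sigma_1d\sigma_0+e^{-\beta\sigma_0}\psi_1d\psi_0 .
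\end{aligned}\tag{4}
$$

### 1.2 Previous results

The basic question is whether solutions of (1) converge to solutions of Einstein's equations as $\kappa\to0$.

LeFloch and Ma [1] proved a local comparison theorem for data that are small in a $\kappa$-weighted norm. Their weights force the matter field to vanish in the limit. They later proved global stability of Minkowski space [2]. The strongest result so far is their recent theorem [3], which gives convergence on the whole future for *small, well-prepared* data near Minkowski space. Preparation means that the Einstein trace relation $R=|d\psi|^2$ holds asymptotically on the initial slice, together with many space and time derivatives.

Physicists have long expected a rapidly oscillating massive field to behave like dust [4, 5]. The rigorous results known to us concern homogeneous cosmologies, as in [6], or heavy fields on a fixed flat background [7, 8]. The massless analogue is Burnett's high-frequency problem, where null dust appears [9]. For trapped surface formation at fixed mass, see [10].

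### 1.3 New results

The first theorem removes both smallness and preparation.

**Theorem 1 (bounded curvature gives general relativity).** Let $\Sigma$ be any orientable 3-manifold. Consider $f_\kappa$-data such that, as $\kappa\to0$:

- $(\tilde h,\tilde k,\psi_0,\tilde\psi_1)$ converges in $C^\infty_{\rm loc}$, with Riemannian limit metric;
- $R_0$ and $\sqrt\kappa\,R_1$ are bounded in $C^\infty_{\rm loc}$.

The limit is an Einstein–scalar field data set. Let $(M,g_*,\psi_*)$ be its maximal globally hyperbolic development, and let $K\subset J^+(\Sigma)$ be compact.

For small $\kappa$, a neighbourhood of $K$ in $J^+(\Sigma)$ embeds in the maximal development of the $f_\kappa$-data, compatibly with $\Sigma$, in such a way that on $K$:

1. $(\tilde g_\kappa,\psi_\kappa)\to(g_*,\psi_*)$ uniformly;
2. their first spacetime derivatives converge in $L^\infty_tL^2_x$;
3. $R_\kappa$ is bounded in $L_t^\infty L_x^2$ and converges weakly to $\operatorname{Scal}(g_*)$.

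If the data converge at rate $O(\kappa^{1/2})$, the errors in 1 and 2 are $O(\kappa^{1/4-\nu})$ for every $\nu>0$, and $O(\kappa^{1/2})$, respectively.

By (4), every Einstein–scalar field data set, completed by $R_0=R_1=0$, satisfies these hypotheses. Such data are unprepared unless $|d\psi_*|_{g_*}^2=0$ on $\Sigma$, and they show that $C^2$ convergence is false in general. The set $K$ may lie inside a black hole.

The constraints allow much larger curvature. Put
$$
\alpha_\kappa=\sigma_0/\varepsilon+i\sigma_1 .
$$
For $\sigma_0$ near $0$, bounds on $h$ and $k$ in (4) force $\alpha_\kappa=O(1)$, that is, $R_0=O(\kappa^{-1/2})$ and $R_1=O(\kappa^{-1})$. The second theorem treats this largest scale. The limit equations are the Einstein–scalar field–*dust* equations in comoving form:
$$
g=-dt^2+h(t),\quad \operatorname{Ric}(g)=d\psi\otimes d\psi+\mu\,(dt^2+\tfrac12g),\quad \Box_g\psi=0,\quad \partial_t\mu+\mu\operatorname{tr}k=0, \tag{D}
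$$
where $k=\frac12\partial_th$.

In Theorems 2 and 3, $\Sigma$ is either closed and orientable, or $\mathbb R^3$. On $\mathbb R^3$, smooth fields have bounded derivatives of all orders, metrics are uniformly positive, and convergence is uniform. No decay is assumed.

**Theorem 2 (bounded energy gives general relativity with dust).** Consider $f_\kappa$-data for which $(h,k,\psi_0,\psi_1,\alpha_\kappa)$ converges in $C^\infty$, with Riemannian limit metric. Let $d_m(\kappa)$ be the $C^m$ distance to the limit, and set
$$
\alpha_*=\lim\alpha_\kappa,\qquad \mu|_{t=0}=\tfrac12|\alpha_*|^2=\lim_{\kappa\to0}\tfrac14\big(\kappa R_0^2+3\kappa^2R_1^2\big).
$$

(i) With these limiting data, (D) has a smooth solution for some positive time.

(ii) Let $[0,T]\times\Sigma$ be *any* slab on which (D) has a smooth solution $(h_*,\psi_*,\mu)$ with these data. For small $\kappa$, the solution of (2) exists on this slab in the form $g_\kappa=-dt^2+h_\kappa(t)$. For every $m$ and every $t\in[0,T]$,
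$$
\big\|(h_\kappa-h_*,\,k_\kappa-k_*,\,\psi_\kappa-\psi_*,\,\partial_t\psi_\kappa-\partial_t\psi_*)\big\|_{C^m(\Sigma)}
+\big\|\tfrac{\sigma_\kappa}\varepsilon+i\partial_t\sigma_\kappa-e^{-it/\varepsilon}\alpha\big\|_{C^m(\Sigma)}\le C_m\big(\sqrt\kappa+d_{m+3}(\kappa)\big),
$$
where $\partial_t\alpha=-\frac12(\operatorname{tr}k_*)\alpha$ and $\alpha(0)=\alpha_*$.

Since $\sigma_\kappa=O(\varepsilon)$, the physical metrics have the same limit. *This limit solves Einstein's equations with source $\psi$ alone if and only if $\sqrt\kappa R_0\to0$ and $\kappa R_1\to0$.*

The proof also applies with $\psi=0$ and $V=\sigma^2/2$. It therefore derives the Einstein–dust system from the Einstein–Klein–Gordon system in the large mass limit, for large data without symmetry.

**Theorem 3 (consequences in vacuum).** Let $\psi=0$.

(a) Every smooth solution of (D) on $[0,T]\times\Sigma$ whose initial density is the square of a smooth function is a limit of vacuum solutions of (1).

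(b) For every $\delta\in(0,1]$ there are data $(h,k,\sigma_0,\sigma_1)$ on $\mathbb R^3$, independent of $\kappa$, with the following properties. They satisfy (4) for all $\kappa$, have $k=0$ and $\sigma_0=0$, and are within $O(\delta)$ of the trivial data in every $C^m$. For $r\ge2$ they are exactly Schwarzschild, with mass $O(\delta^2)$. For all sufficiently small $\kappa$, their development contains a trapped sphere.

(c) There are $\kappa_n\to0$ and $f_{\kappa_n}$-data on $\mathbb R^3$ such that, in $C^\infty$, $\alpha_{\kappa_n}\to0$ and $(h,k)$ converges to the data of a Cauchy surface of Minkowski space, yet each development contains a trapped sphere at Gaussian time less than $1$.

In (b) and (c), the spheres are trapped for both $g$ and $\tilde g$, and the maximal development is future null geodesically incomplete for $g$.

Thus the stability of Minkowski space is not uniform in $\kappa$ when smallness is measured by spatial norms of the geometry and of $\alpha_\kappa$. This does not conflict with [3], whose norms include higher time derivatives.

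Our convergence results concern bounded time intervals, so they do not contain the decay estimates of [3]. Theorem 2 makes no claim beyond the first singularity of the dust.

### 1.4 Method and standard tools

The main obstacle is that a metric perturbation of size $\eta$ changes the phase of the scalaron by $\eta/\varepsilon$.

For Theorem 2 we take proper time as a coordinate, which makes the phase exactly $t/\varepsilon$. We then combine the energy identity of Fournodavlos and Smulevici [11] with averaging in the style of Schochet [12].

Theorem 1 must hold beyond focal points, where these coordinates break down and the scalaron concentrates. There we show that the metric perturbation has size about $\varepsilon^{5/4}\ll\varepsilon$. This uses a Strichartz estimate uniform in the mass and a normal form in the sense of Shatah [13].

We use without proof the standard Cauchy theory for Einstein–scalar field systems: local existence, propagation of the wave gauge, Cauchy stability, and embedding of developments in the maximal one [14]. On $\mathbb R^3$ we use its uniformly local version [15]. We also use the Sobolev and Moser inequalities.

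Throughout, $X=(X_1,X_2,X_3)$ is a fixed global frame on $\Sigma$, Cartesian on $\mathbb R^3$, and $\partial=(\partial_t,X)$. Such a frame exists because orientable 3-manifolds are parallelizable.

## 2. Proof of Theorem 2

In this section, on $\mathbb R^3$, the $H^m$ norm means the supremum of the $H^m$ norms over unit balls.

### 2.1 The equations in Gaussian gauge

Let $g=-dt^2+h(t)$, $\sigma$, $\psi$ solve (2). Orthonormalize $X$ at $t=0$ and transport the result parallel along $\partial_t$. This gives an orthonormal frame $e_i=e_i^aX_a$. With $D$ the connection of $h$, set
$$
k_{ij}=k(e_i,e_j),\qquad \gamma_{ijl}=h(D_{e_i}e_j,e_l)=-\gamma_{ilj},\qquad \Gamma_j=\gamma_{ljl},
$$
$$
p=\partial_t\sigma,\qquad q=\sigma/\varepsilon,\qquad s_i=e_i\sigma,\qquad \varphi_0=\partial_t\psi,\qquad \varphi_i=e_i\psi .
$$
Repeated indices are summed, and $*$ denotes a bilinear expression with constant coefficients. We have $\operatorname{Ric}(h)_{ij}=e_l\gamma_{ijl}-e_i\Gamma_j+\gamma*\gamma$. The Gauss and Codazzi equations (see [11, §2]) and (2) give
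$$
\begin{aligned}
&\partial_te_i^a=-k_{ij}e_j^a,\qquad \partial_t\psi=\varphi_0,\\
&\partial_tk_{ij}+e_l\gamma_{(ij)l}-e_{(i}\Gamma_{j)}=k*k+\gamma*\gamma+s_is_j+q^2V_0(\varepsilon q)\delta_{ij}+e^{-\beta\varepsilon q}\varphi_i\varphi_j,\\
&\partial_t\gamma_{ijl}+e_lk_{ij}-e_jk_{il}=k*\gamma,\\
&\partial_t\varphi_0-e_i\varphi_i=k*\varphi+\gamma*\varphi+\beta(p\varphi_0-s_i\varphi_i),\qquad \partial_t\varphi_i-e_i\varphi_0=k*\varphi,\\
&\partial_tp-e_is_i=-q/\varepsilon-p\operatorname{tr}k+\gamma*s-q^2V_1(\varepsilon q)+\tfrac\beta2e^{-\beta\varepsilon q}(\varphi_i\varphi_i-\varphi_0^2),\\
&\partial_tq=p/\varepsilon,\qquad \partial_ts_i-e_ip=k*s .
\end{aligned}\tag{5}
$$
The constraints on each slice are
$$
\begin{aligned}
-2e_j\Gamma_j&=k*k+\gamma*\gamma+p^2+s_is_i+2q^2V_0(\varepsilon q)+e^{-\beta\varepsilon q}(\varphi_0^2+\varphi_i\varphi_i),\\
e_ik_{ij}-e_j\operatorname{tr}k&=k*\gamma+ps_j+e^{-\beta\varepsilon q}\varphi_0\varphi_j .
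\end{aligned}\tag{6}
$$
With $U=(e,\psi,k,\gamma,\varphi,s,p,q)$, these equations have the form
$$
\partial_tU+A^ie_iU=\varepsilon^{-1}JU+Q(U,\varepsilon q),\qquad C^ie_iU=Q_c(U,\varepsilon q). \tag{7}
$$
The matrices $A^i,C^i,J$ are constant, and $Q,Q_c$ are smooth and independent of $\varepsilon$. The matrix $J$ multiplies $z=q+ip$ by $-i$ and annihilates the other components.

Use the Euclidean inner product, with weight $\frac12$ on the components $\gamma_{ijl}$. Then $J$ is skew. Let $W$ be *any* array with the symmetries of $U$, with components denoted by the same letters, and let $e_i$ be any vector fields. The Leibniz rule gives
$$
\begin{aligned}
\langle W,A^ie_iW\rangle={}&e_i\big(k_{jl}\gamma_{jli}-k_{ij}\Gamma_j+\Gamma_i\operatorname{tr}k-\varphi_0\varphi_i-ps_i\big)\\
&+\Gamma_j\,(e_ik_{ij}-e_j\operatorname{tr}k)-(\operatorname{tr}k)\,e_j\Gamma_j .
\end{aligned}\tag{8}
$$
The second line is $O(|W|\,|C^ie_iW|)$. The gravitational part of (8) is the identity of [11].

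### 2.2 Uniform stability

**Lemma 4.** Let $U'$ be an array on $[0,T]\times\Sigma$ that is bounded with all spatial derivatives, uniformly in $\varepsilon$, and whose frame $e'$ is uniformly nondegenerate. Suppose that $U'$ satisfies both equations (7), with its own frame, up to errors that are $O(\eta)$ with all spatial derivatives.

There is $c>0$ such that the following holds for small $\varepsilon$. If $U$ comes from a smooth solution of (2) in Gaussian gauge, and $\|U-U'\|_{H^3}\le c$ on $[0,T')\subset[0,T]$, then on that interval
$$
\|(U-U')(t)\|_{H^m}\le C_m\big(\|(U-U')(0)\|_{H^m}+\eta\sqrt t\big)\qquad\text{for all }m. \tag{9}
$$
The constants are independent of $\varepsilon$, and the solution extends beyond $T'$ in Gaussian gauge.

*Proof.* Put $W=U-U'$. Choose $c$ so that $\|W\|_{C^1}\le1$ and the frame $e$ is uniformly nondegenerate. Subtract the equations, move the terms containing $(e_i-e_i')U'$ to the right, and apply $X^I$ with $|I|\le m$. Since $J$ is constant, it commutes with $X^I$. Hence $W_I=X^IW$ satisfies
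$$
\partial_tW_I+A^ie_iW_I-\varepsilon^{-1}JW_I=F_I,\qquad C^ie_iW_I=F'_I .
$$
The Moser composition and commutator inequalities give
$$\|F_I\|_{H^0}+\|F_I'\|_{H^0}\le C_m(\|W\|_{H^m}+\eta).$$

Take the inner product with $\rho W_I$ and integrate. Here $\rho=1$ if $\Sigma$ is closed, and $\rho=e^{-\langle x-y\rangle}$ on $\mathbb R^3$. The singular term vanishes by skewness. By (8) and the bound $|\operatorname{div}(\rho e_i)|\le C\rho$,
$$
\frac d{dt}\int\rho|W_I|^2\le C\int\rho\,\big(|W_I|^2+|F_I|^2+|F_I'|^2\big).
$$
Integrate in time, sum over $I$, and on $\mathbb R^3$ take the supremum over $y$. Gronwall's inequality gives (9).

For fixed $\varepsilon$, (9) and (5) bound all spacetime derivatives. Also $h$ stays uniformly positive and $\sigma=O(\varepsilon)$. The solution therefore induces smooth data on $t=T'$ that satisfy the constraints. Local existence from this slice, followed by its normal exponential map, extends the solution in Gaussian gauge. ∎

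### 2.3 Proof of (ii)

We construct an approximate solution. Note that $|\alpha|^2=2\mu$ for all $t$, since both sides obey the same linear ODE.

Define $U^0(t,x,\theta)$ by taking $e,\psi,k,\gamma,\varphi$ from the dust solution and setting
$$
s=0,\qquad z=q+ip=e^{-i\theta}\alpha .
$$
Then $\partial_\theta U^0=JU^0$. Since $p^2+q^2=2\mu$, the constraints of (D) say exactly that $C^ie_iU^0=Q_c(U^0,0)$.

Consider the residual $\mathcal R=\partial_tU^0+A^ie_iU^0-Q(U^0,0)$, with $\theta$ held fixed. By (D), its only nonzero components are
$$
\begin{gathered}
\mathcal R_{k_{ij}}=\tfrac12(\mu-q^2)\delta_{ij},\qquad \mathcal R_{\varphi_0}=-\beta p\varphi_0,\qquad \mathcal R_{s_i}=-e_ip,\\
\mathcal R_z=e^{-i\theta}\partial_t\alpha+i\big(p\operatorname{tr}k+V_1(0)q^2-\tfrac\beta2|d\psi_*|^2\big).
\end{gathered}\tag{10}
$$
The first three have mean zero in $\theta$, because $p$ has mean $0$ and $q^2$ has mean $\mu$. Since $ip=\frac12(z-\bar z)$, the mean of $e^{i\theta}\mathcal R_z$ is $\partial_t\alpha+\frac12\alpha\operatorname{tr}k=0$. Thus $e^{-\theta J}\mathcal R$ has mean zero, and
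$$
U^1=-e^{\theta J}\int_0^\theta e^{-\theta'J}\mathcal R\,d\theta'
$$
is smooth and periodic in $\theta$. It solves $(\partial_\theta-J)U^1=-\mathcal R$.

It follows that $U'=(U^0+\varepsilon U^1)|_{\theta=t/\varepsilon}$ satisfies the hypotheses of Lemma 4 with $\eta=\varepsilon$. The true data have $s_i=\varepsilon e_iq$, so
$$\|(U-U')(0)\|_{H^m}\le C_m\big(\varepsilon+d_{m+1}(\kappa)\big).$$
For small $\kappa$, (9) with $m=3$ improves the bound $c$ to $c/2$. By continuity, the solution exists on $[0,T]$. Estimate (9) with $m+2$ in place of $m$, and Sobolev embedding, give the stated bound.

### 2.4 Proof of (i)

Apply Lemma 4 to $U'=e^{tJ/\varepsilon}U(0)$, with $\eta=1$. This gives a time $T_0>0$ and bounds on all spatial derivatives of $U$ on $[0,T_0]$, all independent of $\kappa$.

The array $\hat U=e^{-tJ/\varepsilon}U$ satisfies
$$\partial_t\hat U=\mathcal G(t/\varepsilon,\hat U,X\hat U)+O(\varepsilon),$$
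where $\mathcal G$ is a trigonometric polynomial in its first argument. By Arzelà–Ascoli, a subsequence converges locally uniformly with all spatial derivatives. By the Riemann–Lebesgue lemma, the limit solves the system averaged in $\theta$. In particular it is smooth in $t$.

In the limit, $s=\lim\varepsilon e_iq=0$, and the relations defining $k,\gamma,\varphi$ from $e,\psi$ persist. Let $\alpha$ be the $z$-component of the limit and put $\mu=\frac12|\alpha|^2$. The averages computed after (10) give
$$
\operatorname{Ric}(g)_{ij}=\varphi_i\varphi_j+\tfrac12\mu\delta_{ij},\qquad \Box_g\psi=0,\qquad \partial_t\mu=-\mu\operatorname{tr}k .
$$
The limit of (6) supplies the remaining components of (D). ∎

## 3. Proof of Theorem 3

**(a)** Write $\mu|_{t=0}=\frac12b^2$. Take the initial $h$ and $k$ of the dust solution, together with $\sigma_0=0$ and $\sigma_1=b$. For every $\kappa$, the equations (4) are then exactly the dust constraints. Apply Theorem 2.

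**(b) and (c).** We apply (a) to a Lemaître–Tolman–Bondi solution. Let $\chi(r)$ be smooth and nonincreasing, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Take $H_0=0$ in case (b) and $H_0=1$ in case (c). Set
$$
b=\delta\chi,\qquad \omega(r)=\frac{\delta^2}4\int_0^1\chi(rs)^2s^2\,ds,\qquad \mathsf m=r^3\omega,\qquad E=r^2(H_0^2\chi^2-2\omega).
$$
Then $\omega$ is nonincreasing, $\omega=\delta^2/12$ for $r\le1$, and $1+E\ge\frac13$. Let $a(t,r)$ solve
$$
\partial_t^2a=-\omega a^{-2},\qquad a(0,r)=1,\qquad \partial_ta(0,r)=-H_0\chi ,
$$
and put $Y=ra$. Then $(\partial_tY)^2=E+2\mathsf m/Y$. Wherever $a>0$ and $\partial_rY>0$, the classical formulas
$$
g=-dt^2+\frac{(\partial_rY)^2}{1+E}\,dr^2+Y^2d\Omega^2,\qquad \mu=\frac{2\mathsf m'}{Y^2\partial_rY}
$$
give a solution of (D) with $\mu|_{t=0}=\frac12b^2$.

For $r\le1$, the function $a=a(t,0)$ is independent of $r$. It decreases to $0$ at a finite time $T_*$. If $H_0=1$, concavity gives $T_*\le1$.

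No shells cross before $T_*$. Indeed, $B=\partial_ra$ satisfies
$$
\partial_t^2B=2\omega a^{-3}B-\omega'a^{-2},\qquad B|_{t=0}=0,\qquad \partial_tB|_{t=0}=-H_0\chi'\ge0,
$$
so $B\ge0$. Hence $\partial_rY\ge a\ge a(t,0)>0$ for $t<T_*$. The metric is a Friedmann metric for $r\le1$, and $\omega$ is a constant multiple of $r^{-3}$ for $r\ge2$. The solution is therefore smooth on $[0,T]\times\mathbb R^3$, in the sense of Theorem 2, for every $T<T_*$.

The null expansions of the sphere $r=1$ are positive multiples of $\partial_tY\pm\sqrt{1+E}$. Both are negative once $a(t,0)<2\mathsf m(1)=\delta^2/6$. Choose an interval $[T_1,T]\subset(0,T_*)$ on which this holds. By Theorem 2, these spheres are trapped for $g_\kappa$ when $\kappa$ is small.

Here $\alpha$ is purely imaginary, so $\partial_t\sigma_\kappa=(\operatorname{Im}\alpha)\cos(t/\varepsilon)+O(\varepsilon)$. Choose $t\in[T_1,T]$ with $\cos(t/\varepsilon)=0$. At that time $\sigma_\kappa$ and $d\sigma_\kappa$ are $O(\varepsilon)$, so the sphere is also trapped for $\tilde g_\kappa$.

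By (2), $\operatorname{Ric}(g_\kappa)(L,L)=(L\sigma_\kappa)^2\ge0$ for null $L$. The Cauchy surface is noncompact, so Penrose's theorem [16] gives future null incompleteness.

For $H_0=0$, the data have $k=0$ and $h=(1-2\mathsf m/r)^{-1}dr^2+r^2d\Omega^2$. This proves (b).

For $H_0=1$, let $\delta=1/n$. The data converge to those of the graph $t=\tau(r)$ in Minkowski space, where $\tau'=-r\chi/\sqrt{1+r^2\chi^2}$. Choosing $\kappa_n\le1/n$ small enough for each $n$ proves (c). ∎

## 4. Linear estimates

In this section $\Sigma$ is closed. Put $X_0=\partial_t$ and $P=g^{\mu\nu}X_\mu X_\nu+b^\mu X_\mu$. The coefficients range over a bounded subset of $C^\infty([0,T]\times\Sigma)$, with $g^{00}\le-c<0$ and $(g^{ij})\ge c$. Constants are uniform over such $P$, over subintervals $[0,T']$, and over $\varepsilon\in(0,1]$. We write $L^pL^q$ for $L^p_tL^q_x$.

The Strichartz estimates for variable coefficients [17] control $|D|^{1-2/p}v$ in $L^pL^q$ by the energy of $v$ and $\|Pv\|_{L^1L^2}$, whenever $\frac1p+\frac1q=\frac12$ and $p>2$. Taking $q$ large and using Sobolev embedding gives, for every $\nu>0$,
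$$
\|\partial^jv\|_{L^2L^\infty}\lesssim\|(v,\partial v)(0)\|_{H^{j+\nu}}+\|Pv\|_{L^1H^{j+\nu}},\qquad j=0,1. \tag{11}
$$
The case $j=1$ follows from the case $j=0$ by differentiating the homogeneous equation and using Duhamel's formula.

For the scalaron we need the stronger dispersion that comes from its mass. Define
$$
\|v\|_{H^m_\varepsilon}=\sum_{j\le m}\varepsilon^j\|v\|_{H^j},\qquad \zeta[v]=(\partial v,\,v/\varepsilon),
$$
$$
\|\zeta\|_{\mathcal S}=\|\zeta\|_{L^\infty L^2}+\varepsilon^{3/8}\|\zeta\|_{L^2L^4}+\varepsilon\|\zeta\|_{L^2L^\infty}.
$$

**Lemma 5.** For smooth $v$,
$$\|\zeta[v]\|_{\mathcal S}\lesssim\|\zeta[v](0)\|_{H^7_\varepsilon}+\|(P-\varepsilon^{-2})v\|_{L^1H^7_\varepsilon}.$$

*Proof.* We follow the semiclassical parametrix method of [18], keeping track of frequencies above $1/\varepsilon$.

Divide the equation by $g^{00}$, commute with powers of $\varepsilon X$, and apply the usual energy estimate. The commutator with the mass term gains a factor $\varepsilon$, so it is controlled by $v/\varepsilon$. This bounds $\|\zeta[v]\|_{L^\infty H^7_\varepsilon}$ by the right side of the lemma. First-order terms and commutators with cutoffs can therefore be treated as sources. We may thus work on $\mathbb R^3$, with $L=g^{\mu\nu}\partial_\mu\partial_\nu-\varepsilon^{-2}$, on a time interval of small fixed length.

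*Parametrix.* Let $S^j$ denote the standard symbol classes. The equation
$$g^{00}\lambda^2+2g^{0i}\lambda\xi_i+g^{ij}\xi_i\xi_j+1=0$$
has real roots $\lambda_\pm\in S^1$. Each is a linear form in $\xi$, plus or minus the square root of a positive definite quadratic form in $(\xi,1)$. Hence
$$
\lambda_+-\lambda_-\gtrsim\langle\xi\rangle,\qquad \pm\partial_\xi^2\lambda_\pm\gtrsim\langle\xi\rangle^{-3}. \tag{12}
$$
Fix a sign and an initial time $s$. On a short fixed interval, the method of characteristics solves
$$\partial_t\Theta=\lambda_\pm(t,x,\partial_x\Theta),\qquad \Theta|_{t=s}=x\cdot\xi,$$
with $\Theta-x\cdot\xi\in S^1$ and $|\partial_x\partial_\xi\Theta-\mathrm{Id}|\le\frac12$. Put
$$
T^\pm_a(t)f(x)=(2\pi\varepsilon)^{-3}\int e^{i\Theta(t,x,\xi)/\varepsilon}a(t,x,\xi)\hat f(\xi/\varepsilon)\,d\xi .
$$
The mixed Hessian of $\Theta$ is uniformly invertible and has bounded derivatives. By [19], $T_a^\pm(t)$ is therefore uniformly bounded on $L^2$ for $a\in S^0$. By differentiation, it maps $H^{m+j}_\varepsilon$ uniformly to $H^m_\varepsilon$ for $a\in S^j$. The eikonal equation gives $L(\varepsilon T^\pm_a)=T^\pm_{a'}$, with $a'$ bounded in $S^{j+1}$.

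Let $a_\pm=\mp\lambda_\mp/(\lambda_+-\lambda_-)$ and $b_\pm=\mp i/(\lambda_+-\lambda_-)$, both evaluated at time $s$. Then
$$
E(t,s)(f_0,f_1)=\varepsilon\sum_\pm\big(T^\pm_{a_\pm}f_0+T^\pm_{b_\pm}f_1\big)
$$
has Cauchy data $(\varepsilon f_0,f_1)$ at $t=s$. Both $LE$ and $\zeta[E]$ are finite sums of operators $T_a^\pm$, with $a\in S^0$, applied to $\langle\varepsilon D\rangle f_0$ and $f_1$.

Seek the exact solution in the form
$$v=E(t,0)(f_0,f_1)+\int_0^tE(t,s)(0,G(s))\,ds.$$
This gives a Volterra equation for $G$ whose kernel is uniformly bounded on $H^7_\varepsilon$. So $\|G\|_{L^1H^7_\varepsilon}$ is bounded by the right side of the lemma. By Minkowski's inequality and dyadic decomposition, it now suffices to prove
$$
\|T_af\|_{\mathcal S}\lesssim\Lambda^6\|f\|_{L^2}\quad\text{for }a\in S^0\text{ supported in }|\xi|\le\Lambda,\ \ \Lambda\ge1. \tag{13}
$$

*Dispersion.* The kernel $\mathcal K$ of $T_a(t)T_a(t')^*$ is $(2\pi\varepsilon)^{-3}$ times an oscillatory integral with phase $\Phi/\varepsilon$, where $\Phi=\Theta(t,x,\xi)-\Theta(t',y,\xi)$. Put $\ell=|t-t'|/\varepsilon$. We claim that
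$$
|\mathcal K|\lesssim\Lambda^9\varepsilon^{-3}(1+\ell)^{-3/2}\qquad\text{if }|t-t'|\le c'\Lambda^{-3}. \tag{14}
$$
The trivial bound $\Lambda^3\varepsilon^{-3}$ covers $\ell\le1$.

Suppose $|x-y|\ge C|t-t'|$, with $C$ large. Then $|\partial_\xi\Phi|\ge\frac14|x-y|$, and all higher $\xi$-derivatives of $\Phi$ are $O(|x-y|)$. Two integrations by parts give (14).

Otherwise, change variables to $\eta=\partial_y\Theta(t',y,\xi)$. Taylor expansion in $(t,x)$ gives
$$
\Psi:=\frac{\Phi}{t-t'}=\frac{x-y}{t-t'}\cdot\eta+\lambda_\pm(t',y,\eta)+\varrho,
$$
where every $\eta$-derivative of $\varrho$ of positive order is $O(|t-t'|)$. So all derivatives of $\Psi$ of positive order are bounded. If $c'$ is small, (12) gives $\pm\partial_\eta^2\Psi\gtrsim\Lambda^{-3}$ on a ball containing the support. On that ball, $\eta\mapsto\nabla\Psi$ is injective and its Jacobian has absolute value $\gtrsim\Lambda^{-9}$.

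Take $t>t'$ without loss of generality. The operator $(1+\ell|\nabla\Psi|^2)^{-1}(1-i\nabla\Psi\cdot\nabla)$ fixes $e^{i\ell\Psi}$. Integrating by parts twice with it gives
$$
|\mathcal K|\lesssim\varepsilon^{-3}\int_{|\eta|\lesssim\Lambda}(1+\ell|\nabla\Psi|^2)^{-2}d\eta\lesssim\varepsilon^{-3}\Lambda^9\ell^{-3/2}.
$$
This proves (14).

*Conclusion.* The right side of (14) has time integral $O(\Lambda^9\varepsilon^{-2})$. Interpolation with the $L^2$ bound also gives
$$\|T_a(t)T_a(t')^*\|_{L^{4/3}\to L^4}\lesssim\Lambda^{9/2}\varepsilon^{-3/4}|t-t'|^{-3/4},$$
which is integrable in time. Young's inequality and the $TT^*$ argument yield $\|T_af\|_{\mathcal S}\lesssim\Lambda^{9/2}\|f\|_{L^2}$ on each interval of length $c'\Lambda^{-3}$. Summing squares over the $O(\Lambda^3)$ intervals proves (13). ∎

## 5. Proof of Theorem 1

### 5.1 Gauge and localization

By (3), $\sigma_0/\varepsilon$ and $\sigma_1$ are $O(\varepsilon)$ in $C^\infty_{\rm loc}$, and $(h,k,\psi_1)$ differs from $(\tilde h,\tilde k,\tilde\psi_1)$ by $O(\varepsilon)$. Passing to the limit in (4) gives the Einstein–scalar field constraints.

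By [20], we may write $M=\mathbb R\times\Sigma$ and $g_*=-N^2dt^2+h_*(t)$, with initial slice $t=0$. Let $K_1$ be a compact neighbourhood of $K$ in $\{t\ge0\}$. The set $J^-(K_1)\cap\{t\ge0\}$ is compact. It therefore lies in $[0,T)\times O$ for some $T$ and some relatively compact open set $O\subset\Sigma$.

We use the wave gauge relative to $g_*$:
$$\mathcal H^\lambda:=g^{\mu\nu}\big(\Gamma(g)-\Gamma(g_*)\big)^\lambda_{\mu\nu}=0.$$
Initially, take lapse $N$ and zero shift, and choose $\partial_tg_{0\mu}$ so that $\mathcal H=0$. Let $u=(g_{\mu\nu},\psi)$, with components taken in the frame $X_\mu$. Let $P_g=g^{\mu\nu}\nabla^{g_*}_\mu\nabla^{g_*}_\nu$, acting on scalars. The reduced form of (2) is
$$
\begin{aligned}
P_gu&=\mathcal F(t,x,u,\partial u)+G,\\
(P_g-\varepsilon^{-2})\sigma&=(\sigma/\varepsilon)^2V_1(\sigma)-\tfrac\beta2e^{-\beta\sigma}|d\psi|_g^2,
\end{aligned}\tag{15}
$$
where
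$$
G=\Big(-2\,d\sigma\otimes d\sigma-2(\sigma/\varepsilon)^2V_0(\sigma)g-2(e^{-\beta\sigma}-1)\,d\psi\otimes d\psi,\ \ \beta\langle d\sigma,d\psi\rangle_g\Big).
$$
The function $\mathcal F$ is smooth, independent of $\varepsilon$, and a polynomial of degree at most two in $\partial u$. The equation $P_gu=\mathcal F$ is the reduced Einstein–scalar field system, which $u_*=(g_*,\psi_*)$ solves.

We may assume that $\Sigma$ is closed. To arrange this, double a smooth compact neighbourhood of $\overline O$ and extend $N,h_*,\psi_*$ smoothly. Add to $\mathcal F$ a function of $(t,x)$, vanishing on $[0,T]\times O$, so that $u_*$ remains a solution. Extend the Cauchy data of $u-u_*$ and of $\sigma$ using a cutoff equal to $1$ on $O$. The constraints will be used only in §5.3, and only on $O$.

Let $\bar u=(\bar g,\bar\psi)$ solve $P_{\bar g}\bar u=\mathcal F(t,x,\bar u,\partial\bar u)$ with the same Cauchy data as $u$. By Cauchy stability, $\bar u$ exists on $[0,T]$ for small $\varepsilon$, and $\bar u\to u_*$ in $C^\infty$. The rate is $O(\varepsilon)$ if the data converge at that rate. In particular, Section 4 applies uniformly to $P:=P_{\bar g}$. Set
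$$
w=u-\bar u,\qquad \zeta=\zeta[\sigma],\qquad \mathcal Y=\beta\operatorname{grad}_{\bar g}\bar\psi,\qquad r=\tfrac\beta2|d\bar\psi|^2_{\bar g}.
$$
At $t=0$ we have $w=\partial w=0$, and $\zeta=O(\varepsilon)$ in $C^\infty(\Sigma)$.

### 5.2 The bootstrap argument

Define
$$\mathcal N(w)=\|(w,\partial w)\|_{L^\infty L^2}+\|(w,\varepsilon\partial w)\|_{L^2L^\infty}.$$
Assume that on an interval $[0,T']\subset[0,T]$,
$$
\mathcal N(w)\le\varepsilon^{9/8},\qquad \|\zeta\|_{\mathcal S}\le C_1\varepsilon,\qquad |w|+|\sigma|\le c_0. \tag{16}
$$
Here $c_0$ is small enough to keep $g^{00}$ uniformly negative, $(g^{ij})$ uniformly positive, and $\sigma$ in the domain of $V$. The large constant $C_1$ is fixed in Step 4. These assumptions hold for small $T'$.

We write $A\lessapprox B$ if $A\le C\varepsilon^{-\nu}B$ for every $\nu>0$. The constant may depend on $\nu$ and $C_1$, but not on $\varepsilon$ or $T'$.

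**Step 1: crude bounds on all derivatives.** The array $Z=(u,\partial u,\zeta)$ solves a symmetric hyperbolic system
$$
\mathsf A^0(u)\partial_tZ+\mathsf A^i(u)X_iZ=\varepsilon^{-1}\mathsf JZ+\mathsf Q .
$$
The constant skew matrix $\mathsf J$ rotates $(\partial_t\sigma,\sigma/\varepsilon)$. The term $\mathsf Q$ is a polynomial of degree at most two in $Z$, with coefficients smooth in $(t,x,u,\sigma)$.

Multiply by $(\mathsf A^0)^{-1}$, apply $\varepsilon^jX^I$ with $|I|=j$, and estimate the energy defined by $\mathsf A^0$. For a smooth matrix $B=B(u)$, the Moser inequalities give
$$
\begin{aligned}
\varepsilon^j\|[X^I,BX]Z\|_{L^2}&\lesssim\varepsilon^j\big(\|B\|_{C^1}\|Z\|_{H^j}+\|B\|_{H^{j+1}}\|Z\|_{L^\infty}\big),\\
\varepsilon^{j-1}\|[X^I,B]Z\|_{L^2}&\lesssim\varepsilon^{j-1}\big(\|B\|_{C^1}\|Z\|_{H^{j-1}}+\|B\|_{H^j}\|Z\|_{L^\infty}\big).
\end{aligned}
$$
The second line handles the commutator with the singular term. Since $Z$ contains $\partial u$, we have $\|B\|_{H^{j+1}}\lesssim1+\|Z\|_{H^j}$. Thus an energy $E_m\simeq1+\|Z\|^2_{H^m_\varepsilon}$ satisfies
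$$E_m'\le C_m\big(1+\|Z\|_{L^\infty}^2\big)E_m.$$
By (16), $\|Z\|_{L^2L^\infty}$ is bounded. Hence
$$
\|Z\|_{L^\infty H^m_\varepsilon}\le C(m,C_1)\qquad\text{for every }m. \tag{17}
$$
In particular, the smooth solution continues as long as (16) holds.

**Step 2: interpolation.** Suppose that $\|v\|_{L^\infty H^m_\varepsilon}\le C_m\varepsilon^{-n}$ for all $m$, with $n$ fixed. Then, for $1\le p\le\infty$, $2\le q\le q'\le\infty$ and every $j$,
$$
\|(\varepsilon X)^jv\|_{L^pL^{q'}}\lessapprox\varepsilon^{-3(1/q-1/q')}\|v\|_{L^pL^q}+\varepsilon^{10}. \tag{18}
$$
To see this, split $v$ in charts at frequency $\varepsilon^{-1-\nu}$. Bernstein's inequality handles the low frequencies. The high frequencies are smaller than every power of $\varepsilon$, by taking $m$ large.

Put $\Xi=(w,\partial w,\zeta)$. We claim that, for every $j$,
$$
\|(\varepsilon\partial)^j\Xi\|_{L^\infty L^2}\lessapprox\varepsilon,\qquad
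\|(\varepsilon\partial)^j\Xi\|_{L^\infty L^\infty}\lessapprox\varepsilon^{-1/2},\qquad
\|(\varepsilon\partial)^j(w,\sigma)\|_{L^\infty L^\infty}\lessapprox\varepsilon^{1/2}. \tag{19}
$$
For spatial derivatives this follows from (16)–(18), using $H^1\subset L^6$ in the last bound.

For time derivatives, let $\mathsf c$ denote any smooth function of $(t,x,w,\sigma)$ that is bounded with all derivatives, uniformly in $\varepsilon$. The equations (15) give
$$
\begin{aligned}
\partial_t^2w&=\mathsf c\,X\partial w+\mathsf c\,\Xi+\mathsf c\,\Xi\,\Xi,\\
\varepsilon\partial_t\Xi&=\mathsf c\,\varepsilon X\Xi+\mathsf c\,\Xi+\mathsf c\,(\varepsilon\Xi)\,\Xi+\varepsilon\mathsf c,\qquad
\varepsilon\partial_t(w,\sigma)=\mathsf c\,\varepsilon\Xi .
\end{aligned}
$$
Induction on the number of time derivatives now proves (19). At each stage, the derivatives of $\varepsilon\Xi$, $w$ and $\sigma$ already treated are uniformly bounded. The first of these equations, with (16), (18) and (19), also gives
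$$
\|\partial^2w\|_{L^\infty L^2}\lessapprox\varepsilon^{1/8}. \tag{20}
$$
By (19), inequality (18) applies to all the source terms below.

**Step 3: the sources.** Subtracting the equation for $\bar u$ from (15) gives
$$
|Pw-(0,\mathcal Y\sigma)|\lesssim|w|+|\partial w|+\mathcal E,\qquad
\mathcal E:=|w||\partial^2w|+|\partial w|^2+|\zeta|^2+\varepsilon|\zeta| . \tag{21}
$$
By (16) and (20),
$$
\begin{aligned}
\|\mathcal E\|_{L^1L^2}&\lesssim\|w\|_{L^2L^\infty}\|\partial^2w\|_{L^\infty L^2}+\|\partial w\|_{L^2L^\infty}\|\partial w\|_{L^\infty L^2}+\|\zeta\|_{L^2L^4}^2+\varepsilon\|\zeta\|_{L^\infty L^2}\\
&\lessapprox\varepsilon^{9/8}\varepsilon^{1/8}+\varepsilon^{1/8}\varepsilon^{9/8}+(\varepsilon^{5/8})^2+\varepsilon^2\lesssim\varepsilon^{5/4}.
\end{aligned}\tag{22}
$$
The scalaron equation becomes
$$
(P-\varepsilon^{-2})\sigma=-r+S,\qquad S=\mathsf c\,w\,\partial\zeta+\mathsf c\,(w,\partial w,\varepsilon\zeta)+\mathsf c\,\Xi\,\Xi . \tag{23}
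$$
Since $\|\partial\zeta\|_{L^\infty L^2}\lessapprox1$, the bounds (16), (19) and (22) give
$$
\|S\|_{L^1L^2}\lessapprox\varepsilon^{9/8},\qquad \|\varepsilon\partial S\|_{L^\infty L^2}\lessapprox\varepsilon^{1/2}. \tag{24}
$$

**Step 4: improving the scalaron bound.** By (23),
$$(P-\varepsilon^{-2})(\sigma-\varepsilon^2r)=S-\varepsilon^2Pr.$$
Apply Lemma 5, together with (18) and (24). Since $\zeta[\varepsilon^2r]=O(\varepsilon)$ in $C^\infty$, we obtain
$$
\|\zeta\|_{\mathcal S}\le C_0\varepsilon+C(C_1)\,\varepsilon^{17/16},
$$
where $C_0$ does not depend on $C_1$. Fix $C_1\ge4C_0$. Then $\|\zeta\|_{\mathcal S}\le\frac12C_1\varepsilon$ for small $\varepsilon$.

**Step 5: improving the metric and matter bound.** The linear term $\mathcal Y\sigma$ in (21) has size $\varepsilon$, which is too large. We remove it by a normal form. By (23),
$$
P(\varepsilon^2\mathcal Y\sigma)=\mathcal Y\sigma+\varepsilon^2\mathcal Y(S-r)+\varepsilon^2[P,\mathcal Y]\sigma .
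$$
By (19) and (24), the last two terms are $\lessapprox\varepsilon^{3/2}$ in $L^\infty L^2$. Also by (19), $\mathcal N(\varepsilon^2\mathcal Y\sigma)\lessapprox\varepsilon^{3/2}$.

Set $v=w-(0,\varepsilon^2\mathcal Y\sigma)$. Then $(v,\partial v)(0)$ is $\lessapprox\varepsilon^2$ in every $H^m_\varepsilon$. By (21) and (22),
$$
|Pv|\lesssim|v|+|\partial v|+\mathcal E',\qquad \|\mathcal E'\|_{L^1L^2}\lessapprox\varepsilon^{5/4}.
$$
The energy estimate and Gronwall's inequality give $\|(v,\partial v)\|_{L^\infty L^2}\lessapprox\varepsilon^{5/4}$. Hence $\|Pv\|_{L^1L^2}\lessapprox\varepsilon^{5/4}$. By (18), $\|Pv\|_{L^1H^s}\lessapprox\varepsilon^{5/4-s}$ for $0\le s\le2$. Estimate (11) now yields
$$
\mathcal N(w)\lessapprox\varepsilon^{5/4}. \tag{25}
$$

For small $\varepsilon$, (25), Step 4 and (19) strictly improve the three assumptions (16). By continuity and Step 1, the solution exists on $[0,T]$, and all the estimates above hold there.

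### 5.3 Conclusion

By (19), $g_\kappa\to g_*$ uniformly. Causal curves parametrized by $t$ are therefore uniformly Lipschitz, and their limits are $g_*$-causal. It follows that, for small $\kappa$, the set
$$\mathcal U_\kappa=I^-_{g_\kappa}(K_1)\cap\{t\ge0\}$$
lies in $[0,T)\times O$. It contains the interior of $K_1$, and hence $K$.

On the past set $\mathcal U_\kappa$, the added forcing vanishes and the data satisfy (4). The constraints give $\mathcal H=\partial_t\mathcal H=0$ initially. The Bianchi identity gives a homogeneous linear wave equation for $\mathcal H$, so $\mathcal H=0$ on $\mathcal U_\kappa$. Thus $\mathcal U_\kappa$ is a globally hyperbolic future development, for (2), of an open part of the data. It therefore embeds in the maximal development.

Recall that $\tilde g_\kappa=e^{-\beta\sigma}g_\kappa$. By (16), (19) and (25),
$$
\|(\tilde g_\kappa,\psi_\kappa)-\bar u\|_{L^\infty L^\infty}\lessapprox\varepsilon^{1/2},\qquad
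\|\partial\big((\tilde g_\kappa,\psi_\kappa)-\bar u\big)\|_{L^\infty L^2}\lesssim\varepsilon .
$$
Together with $\bar u\to u_*$, this proves assertions 1 and 2 and the stated rates.

Finally, $R_\kappa=3\beta\varepsilon^{-2}\sigma\,(1+O(\sigma))$, which is bounded in $L^\infty L^2$ by (16). By (23), $\varepsilon^{-2}\sigma=P\sigma+r-S$, and both $P\sigma$ and $S$ tend to zero in distributions. Since $3\beta^2/2=1$, we conclude that
$$R_\kappa\rightharpoonup|d\psi_*|^2_{g_*}=\operatorname{Scal}(g_*)\quad\text{on }K.\qquad∎$$
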